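\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Tail}{Tail}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\ensuremath{(\mathrm C)}}
\newcommand{\TT}[1]{\ensuremath{(\mathrm T_{#1})}}
\newcommand{\WH}[1]{\ensuremath{(\mathrm{WH}_{#1})}}

\begin{document}

\title[A sharp weak Harnack inequality and its converse]
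{A sharp weak Harnack inequality for mixed local and nonlocal parabolic equations, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the symmetric, time dependent jump kernels for which sign changing supersolutions of a mixed local and nonlocal parabolic equation satisfy the weak Harnack inequality with a tail term of power decay. The characterization consists of a Carleson condition on the short jumps and a Morrey condition on the long jumps. For these kernels we prove the inequality in the endpoint space $L^{1+2/N,\infty}$, which is optimal for each of them, and with a tail that is only integrable in time. Sufficiency rests on a trace inequality and duality, and necessity on a stopping time argument.
\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with the weak Harnack inequality for the mixed local and nonlocal parabolic equation
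\begin{equation}\label{eq}
\partial_tu+\mathcal Lu=\operatorname{div}\big(A(x,t)\nabla u\big)\quad\text{in }\Omega\times I,
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is open and $I$ is an open interval. The matrix $A$ is measurable on $\R^{N+1}$, not necessarily symmetric, and for some $\lambda\ge1$ it satisfies
\[
A(x,t)\xi\cdot\xi\ge\lambda^{-1}|\xi|^2,\qquad |A(x,t)\xi|\le\lambda|\xi|\qquad(\xi\in\R^N).
\]
The nonlocal operator is
\[
\mathcal Lu(x,t)=\text{P.V.}\int_{\R^N}\big(u(x,t)-u(y,t)\big)K_t(x,dy).
\]
Here $K_t(x,\cdot)$ is a Borel measure on $\R^N\setminus\{x\}$ depending measurably on $(x,t)$. Our standing assumptions are that $K_t(x,dy)\,dx$ is symmetric in $x$ and $y$ for every $t$, and that
\begin{equation}\label{standing}
\int_{\R^N}\min\{1,|x-y|^2\}\,K_t(x,dy)\in L^1_{\rm loc}(\R^{N+1}).
\end{equation}
The last condition only says that smooth test functions have finite energy. The model case is $\partial_tu+(-\Delta)^su=\Delta u$ with $0<s<1$.

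For $K=0$ the parabolic Harnack inequality is due to Moser \cite{Moser}. For diffusions with jumps, Harnack inequalities were obtained with probabilistic methods by Foondun \cite{Fo} and Chen--Kumagai \cite{CK}, among others. Our starting point is the weak Harnack inequality of Garain--Kinnunen \cite{GK}, where $N\ge2$, $A$ is the identity, and $K$ has a density comparable to $|x-y|^{-N-2s}$. They consider a bounded supersolution which is nonnegative over a ball of radius $R$, and they bound its $L^q$ mean at a scale $r\le1$, $r<R/2$, by its infimum at later times plus a tail. The tail is a supremum in time and carries the factor $(r/R)^2$. The range is $q<1+2/N$ for $N\ge3$ and $q<3/2$ for $N=2$.

Nakamura \cite{Na} studied a doubly nonlinear mixed equation. Kassmann--Weidner \cite{KW} proved Harnack inequalities for purely nonlocal equations with tails that are only integrable in time, and Kar \cite{Kar} used such tails for the mixed model equation on the Heisenberg group. Chen--Meng \cite{CM} treat mixed operators in nondivergence form whose kernels satisfy, among other conditions, a uniform bound for the integral in \eqref{standing}. Liu--Tian \cite{LT} prove endpoint weak Harnack inequalities for a class of nonlocal elliptic equations.

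For time independent symmetric Dirichlet forms there are also abstract characterizations. Chen--Kumagai--Wang \cite{CKW} characterize the parabolic Harnack inequality. Closest to the present article is the work of G.~Liu \cite{Liu}, who shows that the weak Harnack inequality with $q=1$ and a time integrated tail is equivalent to a lower bound for Dirichlet heat kernels. Under a pointwise bound for the long jumps, which in our setting reads $K(x,\R^N\setminus B_R(x))\le CR^{-2}$, it is also equivalent to a Poincar\'e inequality together with a cutoff Sobolev inequality. Eriksson-Bique \cite{EB} and Murugan \cite{Mu} have replaced the cutoff Sobolev inequality by a capacity bound for local forms and for stable-like jump forms, respectively. These criteria ask for heat kernel bounds or for the existence of suitable cutoff functions.

We give a criterion that can be read off from the kernel, allows measurable dependence on time, and presupposes no pointwise bound. For $0<\gamma\le2$, the weak Harnack inequality with a tail of order $(r/R)^\gamma$ holds \emph{if and only if} the second moments of the short jumps satisfy a Carleson condition and the long jumps satisfy a Morrey condition with the same exponent $\gamma$ (Theorem \ref{thm2}). Under these conditions we prove the inequality at the endpoint $q=1+2/N$, in the weak type form, for possibly unbounded supersolutions and with a time integrated tail (Theorem \ref{thm1}). This contains the theorem of \cite{GK} (Corollary \ref{cor}), and the weak type bound is attained for every operator in the class (Theorem \ref{thm3}). We do not settle the limiting case $\gamma=0$, in which only globally nonnegative supersolutions are considered. There we show that the two conditions remain necessary but are not sufficient.

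The sufficiency proof combines a trace inequality in the spirit of Adams \cite{Ad} with De Giorgi's iteration and Moser's logarithmic estimate. A duality argument, related to those of Nash \cite{Nash} and Fabes--Stroock \cite{FS}, then bounds the mass of a source by the infimum of the supersolution (Lemma \ref{source}). The endpoint follows by the truncation method of Boccardo--Gallou\"et \cite{BG}. Absorbing the tail into a function of time is an idea from \cite{KW}. For necessity we adapt the stopping time argument and the decomposition into cones from the solution of the Kato problem by Auscher--Hofmann--Lacey--McIntosh--Tchamitchian \cite{AHLMT}. The weak Harnack inequality itself supplies the test function and a trace inequality for it (Lemma \ref{testfn}). The way this function is split on the stopping cubes is modelled on the Lipschitz truncation of Kinnunen--Lewis \cite{KL}.

\section{Preliminaries and main results}
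Points of $\R^{N+1}$ are written $z=(x,t)$, and $Q_\rho(z)=B_\rho(x)\times(t-\rho^2,t+\rho^2)$. These cylinders are the balls of the parabolic metric. We put $a_\pm=\max\{\pm a,0\}$ and $u_S=\fint_Su$, the mean of $u$ over $S$. The letters $c$ and $C$ stand for positive constants whose values may change. Set
\[
\delta u(x,y,t)=u(x,t)-u(y,t),\qquad d\mu=K_t(x,dy)\,dx\,dt,
\]
\[
\tau_R(x,t)=K_t\big(x,\{y:|x-y|>R\}\big),\qquad
\kappa_R(x,t)=\int\min\Big\{1,\frac{|x-y|^2}{R^2}\Big\}K_t(x,dy),
\]
and
\[
\Gamma(u)=|\nabla u|^2+\int|\delta u|^2K_t(x,dy),\qquad
\widetilde\Gamma(u)=|\nabla u|^2+\int\min\{|\delta u|^2,|\delta u|\}K_t(x,dy).
\]
By symmetry, changing $u$ on a Lebesgue null set changes $\delta u$ only on a $\mu$-null set. Finally, let
\[
\E(u,\phi)=\int A\nabla u\cdot\nabla\phi\,dz+\frac12\int\delta u\,\delta\phi\,d\mu .
\]

\begin{Definition}
Let $D=\Omega\times I$. A Borel function $u:\R^N\times I\to\R$ is \emph{admissible} in $D$ if $u\in L^2_{\rm loc}(I;W^{1,2}_{\rm loc}(\Omega))$ and $\widetilde\Gamma(u)\in L^1_{\rm loc}(D)$. For such $u$ we define the distribution
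\[
\langle\HH u,\phi\rangle=-\int u\,\partial_t\phi\,dz+\E(u,\phi),\qquad\phi\in C_c^\infty(D).
\]
We call $u$ a \emph{weak supersolution} of \eqref{eq} in $D$ if $\HH u\ge0$ in $D$.
\end{Definition}

\begin{Remark}
If $\phi$ is bounded and vanishes outside a compact set $Z\subset D$, then separating the sets $\{|\delta u|\le1\}$ and $\{|\delta u|>1\}$ gives
\begin{equation}\label{CS}
|\E(u,\phi)|\le C\Big(\int_Z\widetilde\Gamma(u)\,dz\Big)^{\frac12}\Big(\int\Gamma(\phi)\,dz\Big)^{\frac12}+C\|\phi\|_\infty\int_Z\widetilde\Gamma(u)\,dz .
\end{equation}
Thus $\HH u$ is well defined. Admissible functions form a vector space which is stable under Lipschitz maps. They include the supersolutions of \cite{GK} and all bounded functions that vanish in $D$. If $w$ is admissible and vanishes in $D$, then
\begin{equation}\label{exterior}
\HH w=-\int w(y,t)\,K_t(x,dy)\in L^1_{\rm loc}(D).
\end{equation}
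\end{Remark}

We fix $0<R_0\le\infty$. All radii below are finite.

\begin{Definition}
Let $0\le\gamma\le2$. The kernel satisfies the Carleson condition \CC\ with constant $\Lambda$ if
\[
\int_{Q_\rho(z_0)}\int_{\{|x-y|\le\rho\}}|x-y|^2K_t(x,dy)\,dx\,dt\le\Lambda\rho^{N+2}
\qquad(z_0\in\R^{N+1},\ 0<\rho\le R_0),
\]
and it satisfies the tail condition \TT\gamma\ with constant $\Lambda$ if
\[
\int_{Q_\rho(z_0)}\tau_R\,dz\le\Lambda\Big(\frac\rho R\Big)^\gamma\rho^N
\qquad(z_0\in\R^{N+1},\ 0<\rho\le R\le R_0).
\]
\end{Definition}

\begin{Definition}
For $z_0=(x_0,t_0)$, $r>0$ and $f(x,t)=\int_{\R^N\setminus B_r(x_0)}|u(y,t)|K_t(x,dy)$, let
\begin{align*}
\Tail_1(u;z_0,r)&=\int_{t_0-r^2}^{t_0+r^2}\esssup_{x\in B_r(x_0)}f(x,t)\,dt,\\
\Tail_{\rm Mor}(u;z_0,r)&=\sup_{z_1\in\R^{N+1},\,0<\rho\le r}\Big(\frac r\rho\Big)^\gamma\rho^{-N}\int_{Q_\rho(z_1)\cap Q_r(z_0)}f\,dz .
\end{align*}
\end{Definition}

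Given $z_0$ and $r$, we use the same two cylinders as \cite{GK}, namely
\[
V^-=B_{r/2}(x_0)\times(t_0-r^2,t_0-\tfrac34r^2),\qquad
V^+=B_{r/2}(x_0)\times(t_0+\tfrac34r^2,t_0+r^2).
\]
Our first main result is the endpoint weak Harnack inequality.

\begin{Theorem}\label{thm1}
Assume \CC\ and \TT\gamma\ with $0<\gamma\le2$, and let $0<r\le R_0$. Let $u$ be a weak supersolution of \eqref{eq} in $Q_r(z_0)$ with $u\ge0$ in $Q_r(z_0)$. Put
\[
T=\min\big\{\Tail_1(u_-;z_0,r),\Tail_{\rm Mor}(u_-;z_0,r)\big\},\qquad M=\essinf_{V^+}u+T .
\]
There is $C=C(N,\lambda,\Lambda,\gamma)$ such that
\begin{equation}\label{endpoint}
|V^-\cap\{u>k\}|\le C\Big(\frac Mk\Big)^{1+\frac2N}|V^-|\qquad\text{for every }k>0,
\end{equation}
and
\begin{equation}\label{slices}
\esssup_{t_0-r^2<t<t_0-\frac34r^2}\fint_{B_{r/2}(x_0)}u(x,t)\,dx
+\frac1{r^N}\int_{V^-}\int_{\R^N\setminus B_r(x_0)}u_+(y,t)\,K_t(x,dy)\,dx\,dt\le CM .
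\end{equation}
In particular, $(\fint_{V^-}u^q\,dz)^{1/q}\le C(N,\lambda,\Lambda,\gamma,q)M$ for $0<q<1+\frac2N$.
\end{Theorem}

\begin{Corollary}\label{cor}
Suppose that $K$ has a density with $0\le K(x,y,t)\le\Lambda|x-y|^{-N-2s}$, where $0<s<1$. Let $0<r\le1$ and $R\ge2r$, and let $u$ be a weak supersolution in $Q_r(z_0)$ with $u\ge0$ in $B_R(x_0)\times(t_0-r^2,t_0+r^2)$. Then \eqref{endpoint} and \eqref{slices} hold with $C=C(N,s,\lambda,\Lambda)$ and
\begin{equation}\label{fractail}
T=\int_{t_0-r^2}^{t_0+r^2}\int_{\R^N\setminus B_R(x_0)}\frac{u_-(y,t)}{|y-x_0|^{N+2s}}\,dy\,dt .
\end{equation}
\end{Corollary}

The quantity \eqref{fractail} is at most twice the tail term of \cite{GK}. For the converse we need only the following weak form of the inequality.

\begin{Definition}
Fix $0<q<1+\frac2N$. For $0<\gamma\le2$, we say that \WH\gamma\ holds with constant $C_0$ if
\begin{equation}\label{WH}
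\Big(\fint_{V^-}u^q\,dz\Big)^{\frac1q}\le C_0\Big(\essinf_{V^+}u+\Big(\frac rR\Big)^\gamma\|u_-\|_\infty\Big)
\end{equation}
whenever $z_0\in\R^{N+1}$, $0<2r\le R\le R_0$, and $u$ is a bounded function on $\R^N\times(t_0-r^2,t_0+r^2)$ which is a nonnegative weak supersolution in $B_R(x_0)\times(t_0-r^2,t_0+r^2)$. We say that \WH0\ holds if \eqref{WH} is true for those of these functions that have $u_-\equiv0$.
\end{Definition}

\begin{Theorem}\label{thm2}
For every $0<\gamma\le2$,
\[
\WH\gamma\iff\CC\text{ and }\TT\gamma .
\]
Moreover, \WH0\ implies \CC\ and \TT0. In each implication the constant in the conclusion depends only on $N,\lambda,\gamma,q$ and the constant in the hypothesis.
\end{Theorem}

In particular, for $\gamma>0$ the validity of \WH\gamma\ does not depend on $A$ or $q$. Among kernels satisfying \TT\gamma\ for some $\gamma>0$, for instance those with $\tau_R\le CR^{-2}$, property \WH0\ is equivalent to \CC. The next result shows in what sense the statements above are optimal.

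\begin{Theorem}\label{thm3}
\begin{enumerate}
\item[(i)] Assume \CC\ and \TT\gamma\ with $\gamma>0$, and let $r\le R_0$. For every $k_0>1$ there is a globally nonnegative weak supersolution in $\R^{N+1}$ with $\essinf_{V^+}u\le C$ and
\[
|V^-\cap\{u>k\}|\ge ck^{-1-\frac2N}|V^-|\qquad(1\le k\le k_0),
\]
where $c$ and $C$ do not depend on $k_0$. Hence $L^{1+2/N,\infty}$ cannot be replaced in \eqref{endpoint} by a Lorentz space $L^{1+2/N,p}$ with $p<\infty$.
\item[(ii)] In Corollary \ref{cor}, assume also that $K\ge\Lambda^{-1}|x-y|^{-N-2s}$. Every bounded $h\ge0$ vanishing for $x\in B_R(x_0)$ is the negative part of a supersolution $u$ for which $\essinf_{V^+}u=0$ and the first term in \eqref{slices} is at least $cT$.
\item[(iii)] For $N\ge3$, conditions \CC\ and \TT0\ do not imply \WH0.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{examples}
The following examples illustrate the conditions.
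\begin{enumerate}
\item[(a)] If $\kappa_1$ is bounded, then \CC\ and \TT2\ hold with $R_0=1$. This covers all symmetric kernels dominated by a fixed L\'evy measure, singular or not.
\item[(b)] If $K\le(a(x,t)+a(y,t))|x-y|^{-N-2s}$ with $a\in L^p(\R^{N+1})$ and $p=\frac{N+2}{2-2s}$, then $\|\tau_R\|_p\le CR^{-2s}$. H\"older's inequality gives \CC\ and \TT{2s}\ with $R_0=\infty$, although $\tau_R$ may be unbounded on every open set.
\item[(c)] The kernel $|x-y|^{-N-2}\one_{\{(|x|+|y|)^2<|x-y|<1\}}$ satisfies \eqref{standing} and $\tau_R\le CR^{-2}$. For small $\rho$, its Carleson integral over $Q_\rho(0)$ is at least $c\rho^{N+2}\log\frac1{9\rho}$. So \WH0\ fails.
\item[(d)] The kernel $|x-y|^{-N-2s}$ violates \CC\ when $R_0=\infty$. So a bound on $r$ is unavoidable in \cite{GK} and in Corollary \ref{cor}.
\end{enumerate}
\end{Remark}

The substitution $u(x_0+rx,t_0+r^2t)$ leads to an equation of the same type with the kernel $r^2K_{t_0+r^2t}(x_0+rx,x_0+r\,\cdot)$. It preserves the tails and all the conditions above, with $R_0$ replaced by $R_0/r$. We conclude this section with some known facts.

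\begin{Lemma}\label{known}
Let $B\subset\R^N$ be a ball and $w\in W^{1,2}(B)$.
\begin{enumerate}
\item[(i)] \cite{DK} If $\zeta\in C_c^\infty(B)$ is nonnegative, nonzero and radially nonincreasing, and $W=\int w\zeta^2/\int\zeta^2$, then $\int|w-W|^2\zeta^2\le C(B,\zeta)\int|\nabla w|^2\zeta^2$.
\item[(ii)] \cite{Ni,Nash} We have $\|w\|_{2+2/N}^{2+2/N}\le C(B)\|w\|_{W^{1,2}}^2\|w\|_1^{2/N}$. If $w\in W_0^{1,2}(B)$, then $\|w\|_2^{2+4/N}\le C(N)\|\nabla w\|_2^2\|w\|_1^{4/N}$.
\item[(iii)] \cite[Chapter I, Lemma 4.1]{DB} If $0\le Y_{j+1}\le Cb^jY_j^{1+\beta}$ for $j\ge1$, where $b>1$ and $\beta>0$, and $Y_1\ge0$ is small enough in terms of $C,b,\beta$, then $Y_j\to0$.
\end{enumerate}
\end{Lemma}

\section{Energy estimates}
We first construct solutions by approximation. This uses only the standing assumptions. Let $K^n$ be the restriction of $K$ to the set where $|x-y|>1/n$, $\kappa_1(x,t)\le n$ and $\kappa_1(y,t)\le n$. We mark the objects belonging to $K^n$ with the index $n$. The kernel $K^n$ is symmetric, $K^n_t(x,\R^N)\le n^3$, and $\mu_n$ increases to $\mu$.

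Let $G$ be a ball or $\R^N$, let $t_1\in\R$, and let $0\le\Theta\in L^1_{\rm loc}(\R^{N+1})$. We consider two kinds of data:
\begin{enumerate}
\item[(a)] $h=0$, and $g\ge0$ is bounded, has bounded support and vanishes for $t<t_1$;
\item[(b)] $G$ is a ball, $h=\one_G$ and $g=0$.
\end{enumerate}
With $\Theta_n=\min\{\Theta,n\}$, the time dependent form
\[
a_n(v,w)=\int\big(A\nabla v\cdot\nabla w+\Theta_nvw\big)\,dx+\frac12\iint\delta v\,\delta w\,K^n_t(x,dy)\,dx
\]
is bounded on $W_0^{1,2}(G)$, whose elements we extend by zero, and $a_n(v,v)\ge\lambda^{-1}\|\nabla v\|_2^2$. By Lions' theorem \cite[Theorem 10.9]{Br} there is a unique $U_n\in C([t_1,\infty);L^2(G))$, with $U_n\in L^2(t_1,t_2;W_0^{1,2}(G))$ and $\partial_tU_n\in L^2(t_1,t_2;W^{-1,2}(G))$ for all $t_2>t_1$, such that
\begin{equation}\label{approx}
\langle\partial_tU_n,w\rangle+a_n(U_n,w)=\int gw\,dx\quad\big(w\in W_0^{1,2}(G)\big),\qquad U_n(t_1)=h .
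\end{equation}
It satisfies
\begin{equation}\label{energy}
\frac12\|U_n(t_2)\|_2^2+\int_{t_1}^{t_2}a_n(U_n,U_n)\,dt=\frac12\|h\|_2^2+\int_{t_1}^{t_2}\!\!\int gU_n\,dx\,dt .
\end{equation}
We set $U_n(t)=h$ for $t<t_1$. Testing with the usual truncations gives
\begin{equation}\label{maxpr}
0\le U_n(t)\le\|h\|_\infty+(t-t_1)_+\|g\|_\infty,\qquad\|U_n(t)\|_1\le\|h\|_1+\|g\|_1,
\end{equation}
and shows that in case (a) $U_n$ increases with $G$. Every subsequence of $(U_n)$ has a further subsequence which converges weakly in $L^2(\R^N\times J)$ for all bounded intervals $J$. We call any such limit a \emph{limit solution}. It vanishes for $x\notin G$ and obeys \eqref{maxpr} for almost every $t$.

\begin{Lemma}\label{limit}
In both cases $\HH_nU_n+\Theta U_n\ge0$ in $G\times\R$. Let $U$ be a limit solution. In case {\rm(a)}, $U$ is admissible in $\R^{N+1}$ and $\HH U+\Theta U\le g$ there, with equality in $G\times\R$. In case {\rm(b)}, $U$ is admissible in $G\times\R$, $\HH U+\Theta U\ge0$ there, and $\int_{\{t>t_1\}}\Gamma(U)\,dz\le C(\lambda)|G|$.
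\end{Lemma}

\begin{proof}
In $G\times\R$ the distribution $\HH_nU_n+\Theta_nU_n$ equals $g$ in case (a). By \eqref{exterior}, it equals $(K^n_t(x,\R^N\setminus G)+\Theta_n)\one_{\{t<t_1\}}$ in case (b). This proves the first claim.

In case (a), let $0\le\phi\in C_c^\infty(\R^{N+1})$ and test \eqref{approx} with $\phi\min\{1,U_n/\eps\}$. We drop the nonnegative term in which the gradient falls on the second factor and let $\eps\to0$. Since $\delta U_n\,\delta(\phi\one_{\{U_n>0\}})\ge\delta U_n\,\delta\phi$, we obtain $\HH_nU_n+\Theta_nU_n\le g$ in $\R^{N+1}$.

By \eqref{energy} and \eqref{maxpr}, $\Gamma_n(U_n)$ is bounded in $L^1(\R^N\times(t_1,t_2))$, by $C|G|$ in case (b). For fixed $j$, the form $\int\delta v\,\delta w\,d\mu_j$ is bounded on $L^2$. Lower semicontinuity, followed by $j\to\infty$, gives the same bound for $\Gamma(U)$. Integrating over $t>t_1$, we also have $\int\delta U_n\,\delta\phi\,d\mu_j\to\int\delta U\,\delta\phi\,d\mu_j$ for each test function $\phi$, while for $n\ge j$
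\[
\Big|\int\delta U_n\,\delta\phi\,d(\mu_n-\mu_j)\Big|\le C\Big(\int|\delta\phi|^2\,d(\mu-\mu_j)\Big)^{\frac12}.
\]
The right side tends to zero as $j\to\infty$. So the nonlocal term passes to the limit. The other terms do so by weak convergence and \eqref{maxpr}.
\end{proof}

In the rest of this section and in Section \ref{sec4} we assume \CC\ and \TT\gamma\ with $\gamma>0$ and $R_0=1$. We put $\sigma=\min\{\gamma,1\}$, and constants may depend on $N,\lambda,\Lambda,\gamma$. For $\rho\le R$ we have
\[
\kappa_R\le R^{-2}\int_{\{|x-y|\le\rho\}}|x-y|^2K_t(x,dy)+4\sum_{j\ge0,\ 2^j\rho\le R}\Big(\frac{2^j\rho}R\Big)^2\tau_{2^j\rho}.
\]
Hence every cylinder $Q_\rho$ of radius $\rho$ satisfies
\begin{equation}\label{kappa}
\int_{Q_\rho}\kappa_R\,dz\le C\Big(\frac\rho R\Big)^\sigma\rho^N\qquad(0<\rho\le R\le1).
\end{equation}
The following trace inequality replaces the Sobolev inequality. Let
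\[
d_\eps u(z)=\min\Big\{1,\fint_{Q_\eps(z)}|u(z')-u(z)|\,dz'\Big\}.
\]

\begin{Lemma}\label{trace}
Let $u$ be admissible in $D$, assume that $\HH u$ is a Radon measure in $D$, and put $m=\widetilde\Gamma(u)\,dz+|\HH u|$. Let $0<\eps\le1$, and let $Z\subset D'\Subset D$ be Borel sets with $Q_\eps(z)\subset D'$ for $z\in Z$. If $\omega\ge0$ and $\int_{Q_\rho}\omega\,dz\le H(\rho/\eps)^\sigma\rho^N$ for all cylinders of radius $\rho\le\eps$, then
\[
\int_Z(d_\eps u)^2\omega\,dz\le CH\,m(D').
\]
\end{Lemma}

\begin{proof}
We first show that every cylinder $Q=B\times J\subset D'$ of radius $\rho\le1$ satisfies
\begin{equation}\label{poincare}
\min\Big\{1,\fint_Q|u-u_Q|\,dz\Big\}\le C\sqrt\theta,\qquad\theta=\rho^{-N}m(Q).
\end{equation}
We may assume $\theta\le1$. Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, $\int\eta\ge c\rho^N$ and $|\nabla\eta|\le C/\rho$, and let $a(t)=\int u\eta\,dx/\int\eta\,dx$. If $\chi\in C_c^\infty(J)$ and $|\chi|\le1$, then $\int\Gamma(\eta\chi)\,dz\le C\rho^N$ by symmetry and \eqref{kappa}. Thus \eqref{CS} gives
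\[
\Big|\int a\chi'\,dt\Big|\le C\rho^{-N}\big(|\HH u|(Q)+|\E(u,\eta\chi)|\big)\le C\sqrt\theta .
\]
So the essential oscillation of $a$ is at most $C\sqrt\theta$. The Poincar\'e inequality in $B$ gives $\fint_Q|u-a(t)|\le C\rho\fint_Q|\nabla u|\le C\sqrt\theta$, and \eqref{poincare} follows.

Let $\rho_j=2^{-j}\eps$. At a Lebesgue point $z\in Z$, telescoping and \eqref{poincare} yield
\[
d_\eps u(z)\le C\sum_{j\ge0}\big(\rho_j^{-N}m(Q_{\rho_j}(z))\big)^{\frac12}.
\]
By Fubini's theorem, $\int_Z\rho_j^{-N}m(Q_{\rho_j}(z))\,\omega(z)\,dz\le H2^{-j\sigma}m(D')$. Minkowski's inequality in $L^2(\omega\,dz)$ completes the proof.
\end{proof}

The energies at different times need not be comparable, so the usual regularization in time does not justify test functions that depend on $u$. The next lemma does.

\begin{Lemma}\label{chain}
Let $u$ be admissible in $D$ with $\HH u\ge g\in L^1_{\rm loc}(D)$. Let $F$ be a $C^1$ function on an interval containing the range of $u$, with $F'$ nonnegative, bounded, Lipschitz and piecewise $C^1$. Then
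\begin{equation}\label{chain1}
-\int F(u)\partial_t\phi\,dz+\E\big(u,F'(u)\phi\big)\ge\int gF'(u)\phi\,dz\qquad\big(0\le\phi\in C_c^\infty(D)\big).
\end{equation}
If $F$ is also concave and $R_F(a,b)=F(a)+F'(a)(b-a)-F(b)\ge0$, then
\begin{equation}\label{chain2}
\HH F(u)\ge F'(u)g+\lambda^{-1}|F''(u)||\nabla u|^2+\int R_F\big(u(x,t),u(y,t)\big)K_t(x,dy)\quad\text{in }D.
\end{equation}
\end{Lemma}

\begin{proof}
In this proof constants may depend on $F$ and $\phi$. Since $\HH u-g\ge0$, the distribution $\HH u$ is a Radon measure. Let $w^\eps$ denote convolution with an even, nonnegative, parabolically scaled mollifier supported in $Q_{\eps/4}(0)$. Put
\[
\psi=F'(u)\phi,\qquad\psi_\eps=\big(F'(u^\eps)\phi\big)^\eps .
\]
As $|\delta\psi|\le C\min\{1,|\delta u|\}+C|\delta\phi|$, we have $\int\Gamma(\psi)\,dz<\infty$. The $\psi_\eps$ are nonnegative test functions and converge to $\psi$ boundedly almost everywhere.

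Fix a compact neighbourhood $Z\subset D$ of the support of $\phi$, and let $e=(d_\eps u+\eps)\one_Z$ with $\eps$ small. For $z\in Z$ and $z'\in Q_{3\eps/4}(z)$ we have $|u^\eps(z')-u(z)|\le C\fint_{Q_\eps(z)}|u-u(z)|$, and so $|F'(u^\eps(z'))\phi(z')-\psi(z)|\le Ce(z)$. It follows that
\[
|\psi_\eps-\psi(z)|+\eps|\nabla\psi_\eps|\le Ce(z)\quad\text{in }Q_{\eps/2}(z).
\]
This is trivially true for $z\notin Z$ as well. Hence $|\delta\psi_\eps|\le Ce(x,t)|x-y|/\eps$ if $|x-y|<\eps/2$, and always $|\delta\psi_\eps|\le|\delta\psi|+Ce(x,t)+Ce(y,t)$. Therefore
\[
\int\Gamma(\psi_\eps)\,dz\le C\int\Gamma(\psi)\,dz+C\int_Z\big((d_\eps u)^2+\eps^2\big)(\eps^{-2}+\kappa_\eps)\,dz .
\]
The right side stays bounded as $\eps\to0$. Indeed, $\eps^2\kappa_\eps\le\kappa_1$, and by \eqref{kappa} Lemma \ref{trace} applies to $\omega=\eps^{-2}+\kappa_\eps$ with $H=C$.

Consequently $\nabla\psi_\eps\rightharpoonup\nabla\psi$ in $L^2$ and $\delta\psi_\eps\rightharpoonup\delta\psi$ in $L^2(\mu)$. Using weak convergence on $\{|\delta u|\le1\}$ and dominated convergence on $\{|\delta u|>1\}$, we get $\E(u,\psi_\eps)\to\E(u,\psi)$. Moreover,
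\[
-\int u\,\partial_t\psi_\eps\,dz=\int\partial_tu^\eps\,F'(u^\eps)\phi\,dz=-\int F(u^\eps)\partial_t\phi\,dz .
\]
Letting $\eps\to0$ in $\langle\HH u,\psi_\eps\rangle\ge\int g\psi_\eps$ gives \eqref{chain1}. Finally, \eqref{chain2} follows from \eqref{chain1} and the identity
\[
\E(F(u),\phi)-\E(u,F'(u)\phi)=-\int\phi F''(u)A\nabla u\cdot\nabla u\,dz+\int\phi(x,t)R_F\big(u(x,t),u(y,t)\big)\,d\mu .\qedhere
\]
\end{proof}

\section{Estimates for weak supersolutions}\label{sec4}
The Morrey tail will enter as a potential. We therefore fix $\Theta\ge0$ with
\begin{equation}\label{potential}
\int_{Q_\rho}\Theta\,dz\le\rho^{N+\sigma}\quad\text{for all cylinders of radius }\rho\le1,
\end{equation}
and put $\omega=1+\kappa_1+\Theta$. Then $\int_{Q_\rho}\omega\,dz\le C\rho^{N+\sigma}$ for $\rho\le1$. For $D=\Omega\times I$, let $\mathcal P(D)$ be the class of admissible functions which are bounded and nonnegative on $\R^N\times I$ and satisfy $\HH u+\Theta u\ge0$ in $D$. Balls without a specified centre are centred at the origin. We begin with a lemma of De Giorgi type.

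\begin{Lemma}\label{DG}
There is a constant $\eps_0>0$ with the following property. If $u\in\mathcal P(B_{3/4}\times(0,4))$ and $|\{u<2\}\cap(B_{5/8}\times(0,4))|\le\eps_0$, then $u\ge1$ almost everywhere in $B_{1/2}\times(\frac14,3)$.
\end{Lemma}

\begin{proof}
Let $D(a)=B_{1/2+a}\times(\frac14-a,3+a)$, $r_j=2^{-j-3}$, $k_j=1+2^{-j}$, and
\[
Z_j=D(r_j)\cap\{u<k_j\},\qquad Y_j=\int_{Z_j}\omega\,dz\qquad(j\ge0).
\]
Fix $j$. Let $\hat u=u+2\cdot\one_{\{|x|\ge1/2+r_j\}}$, $p=(k_j-\hat u)_+$ and $w=p^2$. Then $0\le p\le2$, and $p=0$ for $|x|\ge\frac12+r_j$. By \eqref{exterior}, $\HH\hat u\ge-\Theta u-C4^j\kappa_1$ in $D(\frac34r_j)$. The function $F(a)=-(k_j-a)_+^2$ satisfies $R_F(a,b)\ge((k_j-a)_+-(k_j-b)_+)^2$. Hence \eqref{chain2} gives
\[
\nu:=-\HH w+C4^j\omega\one_{Z_j}\ge\lambda^{-1}\Gamma(p)\quad\text{in }D(\tfrac34r_j).
\]
Take $\zeta\in C_c^\infty(D(\frac34r_j))$ with $0\le\zeta\le1$, $\zeta=1$ in $D'=D(\frac58r_j)$ and $|\nabla\zeta|+|\partial_t\zeta|\le C2^j$. Since
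\[
|\delta w\,\delta(\zeta^2)|=|\delta p|\big(\zeta(x,t)+\zeta(y,t)\big)\cdot|\delta\zeta|\big(p(x,t)+p(y,t)\big),
\]
Young's inequality and symmetry give
\[
|\E(w,\zeta^2)|\le\frac1{2\lambda}\int\zeta^2\Gamma(p)\,dz+C\int p^2\Gamma(\zeta)\,dz\le\frac12\int\zeta^2d\nu+C4^jY_j .
\]
Testing the definition of $\nu$ with $\zeta^2$, we conclude that $\nu(D')\le C4^jY_j$. As $\Gamma(w)\le16\Gamma(p)$, the measure $m=\widetilde\Gamma(w)\,dz+|\HH w|$ satisfies $m(D')\le C4^jY_j$.

We may assume $|Z_j|>0$. Define $\eps$ by $|Q_\eps|=2\cdot4^{j+2}|Z_j|$, and suppose first that $\eps\le r_j/8$. For $z\in Z_{j+1}$ we then have $Q_\eps(z)\subset D'$, $w(z)\ge4^{-j-1}$ and $w_{Q_\eps(z)}\le\frac124^{-j-1}$. Thus $d_\eps w\ge\frac124^{-j-1}$ in $Z_{j+1}$, and Lemma \ref{trace} with $H=C\eps^\sigma$ gives
\[
Y_{j+1}\le C64^j\eps^\sigma Y_j .
\]
If $\eps>r_j/8$, this inequality follows from $Y_{j+1}\le Y_j$. Hence $Y_{j+1}\le C256^j|Z_j|^\beta Y_j$ with $\beta=\sigma/(N+2)$. Since $Y_0\le C$, we have $Y_1\le C\eps_0^\beta$. Since $|Z_j|\le Y_j$, Lemma \ref{known}(iii) shows that $Y_j\to0$ if $\eps_0$ is small.
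\end{proof}

A logarithmic estimate removes the smallness assumption.

\begin{Lemma}\label{growth}
Let $u\in\mathcal P(B_{3/4}\times(-1,4))$ and $|\{u\ge1\}\cap(B_{3/4}\times(-1,0))|\ge\theta>0$. Then $u\ge c$ almost everywhere in $B_{1/2}\times(\frac14,3)$, where $c>0$ depends also on $\theta$.
\end{Lemma}

\begin{proof}
By \eqref{chain2}, $v=u/(1+u)$ belongs to the same class. Choose $a\in[\frac58,\frac34)$ with $|B_{3/4}\setminus B_a|\le\theta/2$, and a radially nonincreasing $\zeta\in C_c^\infty(B_{3/4})$ with $\zeta=1$ in $B_a$. For $0<l<1$ let
\[
w=\log\frac2{v+l}\ge0,\qquad W(t)=\frac{\int w\zeta^2\,dx}{\int\zeta^2\,dx}.
\]
We apply \eqref{chain1} to $v$ with $F(v)=\log(v+l)$ and $\phi=\zeta(x)^2\chi(t)$. The elementary inequalities
\[
A\nabla v\cdot\nabla\frac{\zeta^2}{v+l}\le-\frac{\zeta^2|\nabla w|^2}{2\lambda}+C|\nabla\zeta|^2,\qquad
\delta v\,\delta\Big(\frac{\zeta^2}{v+l}\Big)\le|\delta\zeta|^2
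\]
show that, in the sense of distributions on $(-1,4)$,
\[
W'\le-c\int|\nabla w|^2\zeta^2\,dx+b(t),\qquad b(t)=C\int_{B_{3/4}}\omega(x,t)\,dx,\qquad\int_{-1}^4b\,dt\le C.
\]
Let $e(t)=|B_a\cap\{u(\cdot,t)\ge1\}|$, so that $\int_{-1}^0e\,dt\ge\theta/2$. Since $w\le2$ where $u\ge1$, Lemma \ref{known}(i) gives $W'\le-ce(W-2)_+^2+b$. Hence $X(t)=W(t)-2-\int_{-1}^tb$ has a nonincreasing representative, and $X'\le-ceX_+^2$ almost everywhere. If $X(0)>0$, then $1/X$ is positive and nondecreasing on $(-1,0]$, and so $1/X(0)\ge c\theta/2$. In either case $W\le C$ on $(0,4)$, with $C$ independent of $l$. Consequently
\[
|\{v<l\}\cap(B_{5/8}\times(0,4))|\le\frac C{\log(1/l)} .
\]
We choose $l$ so small that Lemma \ref{DG} applies to $2v/l$.
\end{proof}

All the estimates of Theorem \ref{thm1} will be derived from the next lemma. Here $V^\pm$ correspond to $z_0=0$ and $r=1$.

\begin{Lemma}\label{source}
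Let $u\in\mathcal P(Q_1(0))$ and $\HH u+\Theta u\ge g$ in $Q_1(0)$, where $0\le g\in L^1_{\rm loc}(Q_1(0))$. Then
\[
\int_{V^-}g\,dz\le C\essinf_{V^+}u .
\]
\end{Lemma}

\begin{proof}
By monotone convergence and homogeneity we may assume that $g$ is bounded, has compact support in $V^-$, and $\int g\,dz=1$. Let $U_n$ solve \eqref{approx} with $G=B_{3/4}$, $t_1=-1$ and $h=0$, and let $U$ be a limit solution. Our assumptions are preserved under translation and reflection in time, under transposition of $A$, and when $K$ is replaced by $K^n$.

\textbf{Lower bound for $U$:} Fix $|t_2|<\frac12$. Let $v_n$ solve the adjoint of the homogeneous equation \eqref{approx} backwards in time, with $v_n=\one_G$ for $t\ge t_2$. After the change of variable $t\mapsto t_2+\frac14-t$, Lemmas \ref{limit} and \ref{growth} apply to $v_n$. They give $v_n\ge c$ in $B_{1/2}\times(t_2-2,t_2)\supset V^-$. Therefore
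\[
\int_GU_n(x,t_2)\,dx=\int gv_n\,dz\ge c .
\]
For $t>-\frac34$, \eqref{energy}, \eqref{maxpr} and Lemma \ref{known}(ii) give $\frac d{dt}\|U_n\|_2^2\le-c\|U_n\|_2^{2+4/N}$. Thus $\|U_n(t_2)\|_2\le C$. By the Cauchy--Schwarz inequality, these two bounds imply $|G\cap\{U_n(t_2)\ge c'\}|\ge c'$ for some constant $c'>0$. This holds for all $|t_2|<\frac12$. Lemma \ref{growth}, applied to $U_n(x,t+\frac12)/c'$, now gives $U_n\ge c$ in $V^+$. Hence $U\ge c$ in $V^+$.

\textbf{Comparison:} By Lemma \ref{limit}, $w=u-U$ satisfies $\HH w\ge-\Theta w$ in $Q_1(0)$. The function $w_-$ vanishes for $x\notin G$ and for $t$ close to $-1$. We use \eqref{chain1} with $F(w)=-w_-^2$ and $\phi=\zeta(x)\chi(t)$, where $\zeta=1$ in $G$ and $0\le\chi\in C_c^\infty(-1,1)$. This gives
\[
\int w_-^2\chi'\,dz\ge-2\E(w,w_-\chi)+2\int\Theta w_-^2\chi\,dz\ge0 .
\]
So $\int w_-^2\,dx$ is nonincreasing in $t$, and therefore zero. Hence $u\ge U\ge c$ in $V^+$.
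\end{proof}

\section{Estimates for the kernel}
In this section we drop \CC\ and \TT\gamma, and assume \WH0\ instead. Of the preceding two sections we use only \eqref{approx}--\eqref{maxpr}, the monotonicity in $G$, and Lemma \ref{limit}, always with $\Theta=0$. Constants depend only on $N$, $\lambda$ and $C_0$.

\begin{Lemma}\label{survival}
Let $4\rho\le R_0$, and let $v$ be a limit solution with data {\rm(b)}, $G=B_{4\rho}(x_1)$ and initial time $t_1$. Then $v\ge1/C_0$ almost everywhere in $B_\rho(x_1)\times(t_1,t_1+\rho^2)$. Moreover, \TT0\ holds.
\end{Lemma}

\begin{proof}
Apply \WH0\ to $v$ with $z_0=(x_1,t_1-3\rho^2)$, $r=2\rho$ and $R=4\rho$. Then $v=1$ in $V^-$, and $V^+$ is the cylinder in the statement. This proves the first claim. Since $v=0$ outside $G$, Lemma \ref{limit} gives
\[
\int_{V^+}\tau_{5\rho}\,dz\le C_0^2\int_{V^+}\Gamma(v)\,dz\le C\rho^N .
\]
A cylinder of radius $5\rho$ is covered by $C(N)$ translates of $V^+$. As $\tau_R$ decreases in $R$, \TT0\ follows.
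\end{proof}

\begin{Lemma}\label{necT}
If \WH\gamma\ holds for some $0<\gamma\le2$, then \TT\gamma\ holds.
\end{Lemma}

\begin{proof}
By \TT0\ we may assume $16\rho\le R\le R_0$. Let $Q=B_\rho(x_1)\times(t_1,t_2)$ with $t_2=t_1+2\rho^2$, and let $g=\min\{k,\tau_R\}\one_Q$ with $k>0$. Let $U_n$ solve \eqref{approx} with $G=\R^N$ and $h=0$. Let $U$ be a limit solution, and let $S$ be its essential supremum over $\R^N\times(t_1,t_1+4\rho^2)$.

Given any $x_0$, let $B=B_{R/2}(x_0)$ and $w=(S-U)\one_B-\one_{\R^N\setminus B}$. By \eqref{exterior}, for $x\in B$ and $t<t_1+4\rho^2$,
\[
\HH w=-g+\int_{\R^N\setminus B}\big(S-U(y,t)+1\big)K_t(x,dy)\ge-g+\tau_R\ge0 .
\]
We apply \eqref{WH} to $w$ with the radii $4\rho$ and $R/2$ and with $t_0=t_1-12\rho^2$. Since $w=S$ in $V^-$,
\[
S\le C_0\Big(S-\esssup_{B_{2\rho}(x_0)\times(t_1,t_1+4\rho^2)}U+\Big(\frac{8\rho}R\Big)^\gamma\Big).
\]
Taking the infimum over $x_0$ gives $S\le C_0(8\rho/R)^\gamma$.

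Now let $\widetilde U_n$ and $v_n$ solve \eqref{approx} in $B_{8\rho}(x_1)$, the first with $h=0$ and the source $g$, the second with data (b). Then $\widetilde U_n\le U_n$. Testing each equation with the other solution and using \eqref{energy}, we get
\[
\int gv_n\,dz=\int(\widetilde U_nv_n)(x,t_2)\,dx+\int_{t_1}^{t_2}\big(a_n(\widetilde U_n,v_n)+a_n(v_n,\widetilde U_n)\big)\,dt
\le C\rho^{\frac N2}\Big(\int gU_n\,dz\Big)^{\frac12}.
\]
Passing to the limit along a subsequence and using Lemma \ref{survival}, we obtain $\int g\le C(\rho^NS\int g)^{1/2}$. Thus $\int g\le C(\rho/R)^\gamma\rho^N$, and we let $k\to\infty$.
\end{proof}

Condition \TT0\ bounds the contribution of each dyadic jump length to the integral in \CC. The difficulty is to sum over all lengths. By a \emph{cube} we mean a parabolic dyadic cube
\[
P=2^{-k}\big(i+[0,1)^N\big)\times4^{-k}\big(j+[0,1)\big),\qquad k,j\in\mathbb Z,\ i\in\mathbb Z^N .
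\]
We write $\ell(P)=2^{-k}$, and denote by $x_P$ the centre of its base, by $t_P$ its initial time and by $\widehat P$ its parent. Let $P^*$ be the closure of $Q_{8N\ell(P)}(x_P,t_P)$. If $P\subset P'$, then $P^*\subset(P')^*$.

\begin{Lemma}\label{testfn}
Let $R_0\ge4N$, $P_0=[0,1)^{N+1}$, and let $e\in\R^N$ be a unit vector. There are a function $u$ on $\{t>0\}$, a measure $m\ge\one_{\{t>0\}}|\nabla u|^2dz$, and a cube $P_1\subsetneq P_0$ such that, with a constant $c_1>0$,
\begin{equation}\label{test1}
\int_{\{t>0\}}\Gamma(u)\,dz+m(\R^{N+1})\le C,\qquad\ell(P_1)\ge c_1,\qquad|e\cdot(\nabla u)_{P_1}|\ge c_1,
\end{equation}
and such that every cube $P\subset P_1$ satisfies
\begin{equation}\label{test2}
\int_P|u-u_P|^2\big(\ell(P)^{-2}+\tau_{9N\ell(P)}\big)\,dz\le Cm(P^*).
\end{equation}
\end{Lemma}

\begin{proof}
Let $G_0$ be the ball inscribed in $[0,1]^N$, and let $u_n$ solve \eqref{approx} in $G_0$ with data (b) and $t_1=0$. The measures $m_n=\one_{\{t>0\}}\Gamma_n(u_n)\,dz$ have mass at most $C$. Along a subsequence, $u_n$ converges weakly to a limit solution $u$, and $m_n$ converges vaguely to a measure $m\ge\one_{\{t>0\}}|\nabla u|^2dz$. This gives the first bound in \eqref{test1}.

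For $\phi\in C_c^\infty(G_0)$ and $0<t<t'$ we have
\[
\Big|\int\big(u_n(t')-u_n(t)\big)\phi\,dx\Big|\le C\Big(\int_t^{t'}\!\!\int\Gamma(\phi)\,dz\Big)^{\frac12},
\]
so the functions $t\mapsto\int u_n\phi\,dx$ are equicontinuous. Hence the spatial mollifications of $u_n$ converge pointwise away from $\partial G_0$. Since $0\le u_n\le1$ and $\nabla u_n$ is bounded in $L^2$, it follows that $u_n\to u$ strongly in $L^2(G_0\times(0,1))$. We may assume that $u_n(t)\to u(t)$ in $L^2(G_0)$ for almost every $t\in(0,1)$.

\textbf{Choice of $P_1$:} By Lemma \ref{survival} and integration by parts,
\[
c\le\int_{P_0}u\,dz=-\int_{P_0}(e\cdot x)(e\cdot\nabla u)\,dz .
\]
Divide $P_0$ into cubes of side $2^{-j}$, and call such a cube interior if $P^*\subset G_0\times(0,\infty)$. The remaining cubes that meet $G_0\times\R$ have total measure at most $C2^{-j}$. Replacing $e\cdot x$ by $e\cdot x_P$ on the interior cubes and using $\|\nabla u\|_2\le C$, we get
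\[
c\le\sqrt N\sum_{P\text{ interior}}|P|\,|e\cdot(\nabla u)_P|+C2^{-j/2}.
\]
For a large fixed $j$, some interior cube $P_1$ therefore satisfies \eqref{test1}.

\textbf{Proof of \eqref{test2}:} Let $P\subset P_1$, $\ell=\ell(P)$ and $G=B_{8N\ell}(x_P)\subset G_0$. Choose $t_1\in(t_P-\ell^2,t_P)$ such that $u_n(t_1)\to u(t_1)$ and $\int_G|\nabla u(x,t_1)|^2dx\le\ell^{-2}m(P^*)$. With $k=\fint_Gu(x,t_1)\,dx$, the Poincar\'e inequality gives
\begin{equation}\label{initial}
\int_G|u(x,t_1)-k|^2\,dx\le Cm(P^*).
\end{equation}
Let $v_n$ solve \eqref{approx} in $G$ with data (b) and initial time $t_1$. Put $w=u_n-k$ and $p=wv_n$. We test the equation of $u_n$ with $wv_n^2$ and the equation of $v_n$ with $w^2v_n$. Both test functions lie in $L^2(t_1,t;W^{1,2}_0(G))$, because $w$ and $v_n$ are bounded. Regularization in time, which is harmless for the bounded forms $a_n$, yields
\[
\frac12\int p^2\,dx\,\Big|_{t_1}^t+\int_{t_1}^t\big(a_n(u_n,wv_n^2)+a_n(v_n,w^2v_n)\big)\,dt'=0 .
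\]
With $\xi=v_n\nabla u_n$ and $\eta=w\nabla v_n$, the local integrand is
\[
A\xi\cdot(\xi+2\eta)+A\eta\cdot(2\xi+\eta)\ge-4\lambda^3|\xi|^2 .
\]
With $\alpha=v_n(x,t)$ and $\beta=v_n(y,t)$, the nonlocal integrand is
\begin{align*}
\delta w\,\delta(wv_n^2)+\delta v_n\,\delta(w^2v_n)
&=|\delta p|^2+(\alpha+\beta)\,\delta p\,\delta w-2\alpha\beta|\delta w|^2\\
&\ge\tfrac12|\delta p|^2-2(\alpha^2+\beta^2)|\delta u_n|^2 .
\end{align*}
We have $0\le v_n\le\one_G$, and $p(y,t)=0$ if $(x,t)\in P$ and $|x-y|>9N\ell$. Using the above for $t\le t_P+\ell^2$, we obtain for $i\le n$
\[
\int_Pp^2\big(\ell^{-2}+K^i_t(x,\{|x-y|>9N\ell\})\big)\,dz\le C\int_G|u_n(x,t_1)-k|^2\,dx+Cm_n(P^*).
\]
Along a further subsequence, $p$ converges weakly to $(u-k)v$, where $v\ge1/C_0$ in $P$ by Lemma \ref{survival}. As $P^*$ is compact, $\limsup m_n(P^*)\le m(P^*)$. Letting first $n\to\infty$ and then $i\to\infty$, and using \eqref{initial}, we obtain \eqref{test2} with $k$ in place of $u_P$. In particular $|u_P-k|^2\le C\ell^{-N}m(P^*)$. By \TT0\ we have $\int_P(\ell^{-2}+\tau_{9N\ell})\,dz\le C\ell^N$, so $k$ may be replaced by $u_P$.
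\end{proof}

\begin{Lemma}\label{necC}
Condition \CC\ holds.
\end{Lemma}

\begin{proof}
We call a triple $(x,y,t)$ with $x\ne y$ a \emph{jump}, with endpoints $(x,t)$, $(y,t)$ and length $d=|x-y|$. The \emph{weight} of a set of jumps is the integral of $|x-y|^2$ over it with respect to $\mu$.

\textbf{Step 1: Jumps near the boundary of a cube.} Let $S$ be a cube and $H\ge1$. We claim that
\begin{equation}\label{layer}
\text{the jumps with }d\le\min\{H\ell(S),R_0\}\text{ and }Q_{2d}(x,t)\cap\partial S\ne\emptyset\text{ weigh at most }CH^{N+2}|S|.
\end{equation}
Those with $\rho<d\le2\rho$ start in the parabolic $4\rho$-neighbourhood of $\partial S$. This set is covered by $C(1+\ell(S)/\rho)^{N+1}$ cylinders of radius $\rho$. By \TT0\ these jumps weigh at most $C\rho(\rho+\ell(S))^{N+1}$. Summing over dyadic $\rho\le\min\{H\ell(S),R_0\}$ gives \eqref{layer}.

\textbf{Step 2: Stopping cubes.} Let $\eps$ be a small negative power of $2$, to be chosen depending only on $N,\lambda,C_0$. Fix a unit vector $e$. Let $\mathcal J(P)$ be the set of jumps with both endpoints in $P$ whose direction $(y-x)/d$ is within $\eps$ of $e$ or $-e$. Its weight $\mathcal W(P)$ is finite by \eqref{standing}. We shall show that every cube $P_0$ with $4N\ell(P_0)\le R_0$ contains a family $\mathcal S$ of disjoint proper subcubes with
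\begin{equation}\label{recursion}
\sum_{S\in\mathcal S}|S|\le(1-c_2)|P_0|,\qquad\mathcal W(P_0)\le C|P_0|+\sum_{S\in\mathcal S}\mathcal W(S),
\end{equation}
where $c_2>0$ is a constant.

By scaling we may assume $P_0=[0,1)^{N+1}$. Take $u$, $m$ and $P_1$ from Lemma \ref{testfn}. Replacing $e$ by $-e$ if necessary, we have $e\cdot(\nabla u)_{P_1}\ge c_1$. Given $L\ge1$, call a cube $P\subset P_1$ \emph{good} if
\[
e\cdot(\nabla u)_P\ge\frac{c_1}2\qquad\text{and}\qquad m(P^*)\le L^2|P|,
\]
and \emph{bad} otherwise. Let $E_1$ be the union of the maximal bad cubes that violate the second condition, and let $E_2$ be the set of points of $P_1$ that lie in no bad cube. The Vitali covering lemma gives $|E_1|\le CL^{-2}$. Moreover,
\[
c_1|P_1|\le\int_{P_1}e\cdot\nabla u\,dz\le\frac{c_1}2|P_1|+C\big(|E_1|+|E_2|\big)^{\frac12}.
\]
We fix $L$ so large that $|E_2|\ge c_2>0$. Let $\mathcal S$ consist of the maximal bad cubes and of all cubes in $P_0\setminus P_1$ with side $\ell(P_1)$. This gives the first inequality in \eqref{recursion}. By \eqref{test2}, good cubes satisfy
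\begin{equation}\label{good}
\fint_P|\nabla u|\,dz\le L,\qquad\fint_P|u-u_P|\,dz\le CL\ell(P),\qquad\int_P|u-u_P|^2\tau_{9N\ell(P)}\,dz\le CL^2|P| .
\end{equation}

\textbf{Step 3: The remaining jumps are seen by $u$.} Consider the jumps in $\mathcal J(P_0)\setminus\bigcup_{\mathcal S}\mathcal J(S)$. Discard those for which $Q=Q_{2d}(x,t)$ meets the boundary of some $S\in\mathcal S\cup\{P_0\}$ with $\ell(S)\ge\eps^2d$. By \eqref{layer}, the discarded jumps weigh at most $C\eps^{-2N-4}$.

Fix one of the remaining jumps. We require $\eps^2\sqrt N\le c_1$, so that $\eps^2d\le\ell(P_1)$. The cylinder $Q$ is connected and contains both endpoints. Hence $Q\subset P_0$, and $Q$ is disjoint from every $S\in\mathcal S$ with $\ell(S)\ge\eps^2d$. It follows that $Q\subset P_1$ and that every cube $P\subset Q$ with $\ell(P)\ge\eps^2d$ is good.

Let $\ell$ be the power of $2$ with $\eps d\le\ell<2\eps d$, and let $P'\ni(x,t)$ and $P''\ni(y,t)$ be cubes of side $\ell$. Then $P''=P'+(h,0)$ with $|h-(y-x)|\le C\eps d$, and
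\[
u_{P''}-u_{P'}=\int_0^1h\cdot(\nabla u)_{P'+(\theta h,0)}\,d\theta .
\]
For small $\eps$, all cubes of side $\eps\ell$ that meet $P'+(\theta h,0)$ lie in $Q$ and are therefore good. Those that are not contained in this translate have total measure at most $C\eps|P'|$. Thus the mean of $\nabla u$ over the translate has length at most $CL$, and its component along $e$ is at least $\frac{c_1}2-CL\eps$. Since $h/d$ is within $C\eps$ of $e$ or $-e$, we get for small $\eps$
\begin{equation}\label{increment}
|u_{P''}-u_{P'}|\ge\frac{c_1}4\,d .
\end{equation}

Let $z=(x,t)$. If $z\in E_2$ is a Lebesgue point of $u$, telescoping with \eqref{good} gives $|u(z)-u_{P'}|\le CL\ell$. If $z\notin E_2$, then $z$ lies in a maximal bad cube $S$, and $\ell(S)<\eps^2d$. All cubes between $\widehat S$ and $P'$ are good, so $|u_{\widehat S}-u_{P'}|\le CL\ell$. Also $d>9N\ell(\widehat S)$ for small $\eps$. Define $b(z,d)=|u(z)-u_{\widehat S}|$ if $z$ lies in a maximal bad cube $S$ with $d>9N\ell(\widehat S)$, and $b(z,d)=0$ otherwise. In both cases
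\[
|u(z)-u_{P'}|\le b(z,d)+CL\eps d .
\]
The same holds for $(y,t)$ and $P''$. We now fix $\eps$ so small that, by \eqref{increment}, $\mu$-almost every remaining jump satisfies
\[
\frac{c_1}8\,d\le|\delta u|+b\big((x,t),d\big)+b\big((y,t),d\big).
\]
By the symmetry of $\mu$, \eqref{test1} and \eqref{good}, the remaining jumps weigh at most
\[
C\int_{P_0}\Gamma(u)\,dz+C\sum_{S\text{ maximal bad}}\int_{S}|u-u_{\widehat S}|^2\tau_{9N\ell(\widehat S)}\,dz\le C+CL^2\sum_{S\text{ maximal bad}}|\widehat S|\le C .
\]
This proves \eqref{recursion}.

\textbf{Step 4: Iteration.} Applying \eqref{recursion} $k$ times gives
\[
\mathcal W(P_0)\le\frac C{c_2}|P_0|+\int_{P_0}\int_{\{|x-y|\le2^{-k}\sqrt N\ell(P_0)\}}|x-y|^2K_t(x,dy)\,dx\,dt .
\]
By \eqref{standing}, the last term tends to zero as $k\to\infty$. We sum over a finite $\eps$-net of directions $e$, and use \eqref{layer} with $H=1$ for the jumps that leave $P_0$. This shows that the jumps of length at most $\ell(P_0)$ starting in $P_0$ weigh at most $C|P_0|$. A cylinder of radius $\rho\le R_0$ is covered by $C(N)$ cubes of side $\ell\in(\frac\rho{8N},\frac\rho{4N}]$, and the jumps with $\ell<d\le\rho$ are controlled by \TT0. This gives \CC.
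\end{proof}

\section{Proof of the main results}
\noindent\textbf{Proof of Theorem \ref{thm1}:} By scaling we may assume $z_0=0$ and $r=R_0=1$. We may also assume $T<\infty$. Let $f=\int u_-(y,t)K_t(x,dy)$. Since $u_+=u+u_-$, \eqref{exterior} gives $\HH u_+\ge-f$ in $Q_1(0)$. If $T=\Tail_1(u_-;0,1)$, put
\[
v=u_++\int_{-1}^t\|f(\cdot,t')\|_{L^\infty(B_1)}\,dt',\qquad\Theta=0 .
\]
Otherwise $T=\Tail_{\rm Mor}(u_-;0,1)>0$, and we put $v=u_++T$ and $\Theta=f\one_{Q_1(0)}/T$. In both cases \eqref{potential} holds, $u_+\le v\le u_++T$, and in $Q_1(0)$ we have $\HH v\ge-\Theta T$ and $\Theta T\le\Theta v$.

For $k>0$ let $F_k(a)=ka/(k+a)$ and $v_k=F_k(v)$. We have $aF_k'(a)\le F_k(a)\le a$, and $|F_k''|\ge\frac1{4k}$ on $[0,k]$. By \eqref{chain2},
\[
\HH v_k+\Theta v_k\ge\frac1{4\lambda k}|\nabla v|^2\one_{\{v<k\}}\quad\text{in }Q_1(0).
\]
As $\essinf_{V^+}v_k\le M$, Lemma \ref{source} gives
\begin{equation}\label{truncation}
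\int_{V^-}|\nabla\min\{v,k\}|^2\,dz\le CkM .
\end{equation}
Let $\chi(t)$ be smooth and nondecreasing with $0\le\chi\le1$. In $Q_1(0)$ we have
\[
(\HH+\Theta)(\chi v_k)\ge\chi'v_k,\qquad(\HH+\Theta)(v_k\one_{B_1})\ge\int_{\R^N\setminus B_1}v_k(y,t)K_t(x,dy),
\]
the second by \eqref{exterior}. We apply Lemma \ref{source} to both functions and let $k\to\infty$. Since $\chi'$ may be any smooth probability density supported in $(-1,-\frac34)$, we obtain
\begin{equation}\label{mass}
\esssup_{-1<t<-\frac34}\int_{B_{1/2}}v(x,t)\,dx+\int_{V^-}\int_{\R^N\setminus B_1}v(y,t)K_t(x,dy)\,dx\,dt\le CM .
\end{equation}
This proves \eqref{slices}. Finally, let $w=\min\{v,k\}$, so that $w^2\le kv$. Lemma \ref{known}(ii) on each time slice, \eqref{truncation} and \eqref{mass} give
\[
k^{2+\frac2N}|V^-\cap\{u>k\}|\le\int_{V^-}w^{2+\frac2N}\,dz\le CM^{\frac2N}\int_{V^-}\big(|\nabla w|^2+w^2\big)\,dz\le CkM^{1+\frac2N}.
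\]
This is \eqref{endpoint}. The $L^q$ bound follows by integrating the distribution function. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}:} Remark \ref{examples}(a) applies. For $x\in B_r(x_0)$ and $y\notin B_R(x_0)$ we have $|x-y|\ge\frac12|y-x_0|$. Hence $\Tail_1(u_-;z_0,r)$ is at most $2^{N+2s}\Lambda$ times the integral in \eqref{fractail}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}:} Assume \CC\ and \TT\gamma, and let $u$ be as in \eqref{WH}. In $Q_r(z_0)$ we have $\int u_-(y,t)K_t(x,dy)\le\|u_-\|_\infty\tau_{R/2}$. Therefore
\[
\Tail_{\rm Mor}(u_-;z_0,r)\le\Lambda\Big(\frac{2r}R\Big)^\gamma\|u_-\|_\infty ,
\]
and Theorem \ref{thm1} gives \WH\gamma. Conversely, \WH0\ implies \TT0\ and \CC\ by Lemmas \ref{survival} and \ref{necC}. Property \WH\gamma\ contains \WH0, and it implies \TT\gamma\ by Lemma \ref{necT}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}:} (i) Assume $z_0=0$ and $r=1$. For small $\eps>0$ let $g=|Q_\eps|^{-1}\one_{Q_\eps(0,-7/8)}$. Let $u$ be a limit solution with $G=\R^N$, $t_1=-1$, $h=0$ and $\Theta=0$. Then $\HH u=g$, and $\essinf_{V^+}u\le C$ by \eqref{maxpr}. For $3\eps\le\rho\le\frac14$ we apply Lemma \ref{source}, rescaled to the cylinder $Q_\rho(0,-\frac78+\frac78\rho^2)$. It gives
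\[
u\ge c\rho^{-N}\quad\text{in }B_{\rho/2}\times\big(-\tfrac78+\tfrac{13}8\rho^2,-\tfrac78+\tfrac{15}8\rho^2\big)\subset V^- .
\]
We take $\rho=\min\{\frac14,(c/2k)^{1/N}\}$, which is allowed for all $1\le k\le k_0$ if $\eps$ is small enough.

(ii) Let $b(t)=2^{-N-2s}\Lambda^{-1}\int h(y,t)|y-x_0|^{-N-2s}dy$. Put $u(x,t)=\int_t^{t_0+r^2}b(t')\,dt'$ for $x\in B_R(x_0)$, and $u=-h$ elsewhere. If $x\in B_R(x_0)$ and $y\notin B_R(x_0)$, then $|x-y|\le2|y-x_0|$. So \eqref{exterior} gives $\HH u\ge-b+b=0$ in $B_R(x_0)\times(t_0-r^2,t_0+r^2)$. Over this ball, $u$ tends to $0$ as $t\to t_0+r^2$ and to $2^{-N-2s}\Lambda^{-1}T$ as $t\to t_0-r^2$.

(iii) Let $A$ be the identity and $R_0=1$, and let $B'$ be a unit ball whose centre has distance $5$ from the origin. Let $K$ have the density $J(x,y)+J(y,x)$, where
\[
J(x,y)=\frac{2N}{|B'|\,|x|^2}\one_{B_1}(x)\one_{B'}(y).
\]
There are no jumps of length at most $1$, so \CC\ holds. Since $\int_{B_\rho(x_0)}|x|^{-2}dx\le C\rho^{N-2}$, so does \TT0. The function $u=|x|^2\one_{B_1}$ is nonnegative and satisfies $\mathcal Lu=2N=\Delta u$ in $B_1\times\R$. For $x_0=0$ it has $\essinf_{V^+}u=0$, so \WH0\ fails. \qed

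\end{document}
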